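\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\sgp}[1]{^{\langle #1\rangle}}

\title[The sharp maximum principle]{The sharp maximum principle for a transport-diffusion model with $\log$-modulated fractional dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the equation $\partial_t\theta+v\cdot\nabla\theta+\nu\A\theta=0$ on $\R^d$, where $\A=|\nabla|^\gamma\log^{-\beta}(\lambda+|\nabla|)$, $0\le\gamma\le2$, $\beta>0$ and $\lambda>1$. Dong and Li proved that $\|\theta(t)\|_p\le e^{Ct}\|\theta_0\|_p$ and conjectured that $C=0$ for generic parameters. We identify the optimal $C$. For $d\ge2$ we show that the supremum of $\|\theta(t)\|_p/\|\theta_0\|_p$ over data and incompressible drifts equals $e^{Ct}$ for every $t$ and $p$. For $\gamma>0$ there is a threshold $\lambda_*$ such that $C=0$ for all $p$ if and only if $\lambda\ge\lambda_*$. We have $\lambda_*=1$ when $\beta\le\gamma$, and $1<\lambda_*\le\frac{2\gamma}{\beta}e^{\beta/\gamma-1}$ otherwise. For $d\ge2$ we find the exact asymptotics of $\lambda_*$ as $\beta\to\infty$. Below the threshold, $C=0$ precisely for $p$ in a compact interval around $2$. This proves Hmidi's conjecture, and it disproves the conjecture of Dong and Li on an open set of parameters for every $p\ne2$. The operator $|\nabla|^\gamma\log^{-\beta}(\lambda-\Delta)$ is treated at the same time.
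\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the linear transport-diffusion problem
\begin{equation}\label{eq}
\begin{cases}
\partial_t\theta+v\cdot\nabla\theta+\nu\A\theta=0,\qquad (t,x)\in(0,\infty)\times\R^d,\\
\theta(0,x)=\theta_0(x),
\end{cases}
\end{equation}
where $\nu>0$, $v$ is a prescribed vector field, and $\A$ is the Fourier multiplier with symbol
\[
\sigma(\xi)=\frac{|\xi|^\gamma}{\log^\beta(\lambda+|\xi|^a)},\qquad 0\le\gamma\le2,\quad\beta>0,\quad\lambda>1,\quad a\in\{1,2\}.
\]
The case $a=1$ is the operator of Hmidi \cite{H}, and $a=2$ is the variant called $\A_1$ in \cite{DL}. Our aim is to find the best $L^p$ bounds on $\theta$ that are independent of $v$.

Such bounds are the starting point of the regularity theory of slightly supercritical quasi-geostrophic, Burgers and Boussinesq equations; see \cite{H,DKSV,MX}. For the fractional Laplacian ($\beta=0$) and divergence-free $v$, all $L^p$ norms are nonincreasing \cite{CC}. With the logarithm present, the basic result is the following.

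\begin{thm}[Hmidi \cite{H}]\label{thmH}
Let $a=1$, $d\in\{2,3\}$, $0<\gamma\le1$ and $\lambda\ge e^{(3+2\beta)/\gamma}$. If $\nabla\cdot v=0$, smooth solutions of \eqref{eq} obey $\|\theta(t)\|_p\le\|\theta_0\|_p$ for $1\le p\le\infty$.
\end{thm}

The proof rests on Askey's criterion for positive definiteness. Hmidi expected the result to persist for $1<\gamma<2$ and for $d\ge4$, and he noted that his bound on $\lambda$ is not optimal. Dong and Li reached all parameters by allowing exponential growth.

\begin{thm}[Dong and Li \cite{DL}]\label{thmDL}
For all $d\ge1$ and all parameters as above, there is $C=C(\nu,d,\gamma,\beta,\lambda)$ such that smooth decaying solutions of \eqref{eq} obey
\begin{equation}\label{expC}
\|\theta(t)\|_p\le e^{Ct}\|\theta_0\|_p.
\end{equation}
Here either $p=\infty$ and $v$ is arbitrary, or $1\le p\le\infty$ and $\nabla\cdot v=0$.
\end{thm}

They asked whether the sharp constant is $C=0$, and conjectured that it is for generic parameters. In related work, Dabkowski, Kiselev, Silvestre and Vicol \cite{DKSV} showed that multipliers of this type have kernels that are positive near the origin. They, and Miao and Xue \cite{MX}, obtained time-uniform $L^\infty$ bounds for incompressible $v$, with a dependence on $\theta_0$ beyond $\|\theta_0\|_\infty$. A positivity criterion for general symbols is also given in \cite{MX}, where it is verified for $\sigma$ with $d\le3$ and $\gamma,\lambda$ as in Theorem \ref{thmH}. We know of no earlier result on the optimal constant in \eqref{expC}.

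We take $v\in C_b^\infty(\R\times\R^d)$ and $\theta_0\in H^\infty=\bigcap_kH^k(\R^d)$. Since $\A$ is nonnegative and commutes with derivatives, the energy method gives a unique solution $\theta\in C^1([0,\infty);H^\infty)$. Put
\[
S_t=e^{-t\A},\qquad \omega_p=\sup_{t>0}\frac1t\log\|S_t\|_{p\to p}.
\]
For $\gamma>0$ we show in Section \ref{sec2} that
\begin{equation}\label{LK}
\sigma(\xi)=\int_{\R^d}(1-\cos x\cdot\xi)\,J(x)\,dx,
\end{equation}
with an explicit radial kernel $J$ whose negative part $J_-$ is integrable.

\begin{thm}[The optimal constant]\label{thm1}
Let $d\ge1$. Then \eqref{expC} holds with $C=\nu\omega_p$, in both cases of Theorem \ref{thmDL}, and
\begin{equation}\label{ominf}
\omega_1=\omega_\infty=\begin{cases}2\|J_-\|_1,&\gamma>0,\\ \log^{-\beta}\lambda,&\gamma=0.\end{cases}
\end{equation}
If $d\ge2$, then for every $t>0$ and $1\le p\le\infty$,
\begin{equation}\label{exact}
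\sup_{\nabla\cdot v=0}\ \sup_{0\ne\theta_0\in H^\infty\cap L^p}\frac{\|\theta(t)\|_p}{\|\theta_0\|_p}=e^{\nu\omega_pt}.
\end{equation}
If $d=1$, then \eqref{exact} holds for $p=\infty$ with the supremum taken over all $v$.
\end{thm}

\begin{rem}
In these cases a bound $\|\theta(t)\|_p\le Me^{Ct}\|\theta_0\|_p$ that is uniform in $v$ forces $C\ge\nu\omega_p$, however large $M$ is. This does not conflict with \cite{DKSV,MX}, since \eqref{exact} with $p=\infty$ places no restriction on $\|\theta_0\|_2$.
\end{rem}

It remains to decide when $\omega_p=0$. For $\gamma>0$ we write
\[
\alpha=\frac\gamma a,\qquad b=\frac\beta\alpha=\frac{a\beta}{\gamma}.
\]

\begin{thm}[Sharp maximum principle, $L^\infty$ case]\label{thm2}
Let $d\ge1$ and $0<\gamma\le2$. There is $\lambda_*=\lambda_*(d,a,\gamma,\beta)\in[1,\infty)$ such that $\omega_\infty=0$ if and only if $\lambda\ge\lambda_*$. It satisfies
\begin{equation}\label{lstar}
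\lambda_*=1\quad\text{if }b\le1,\qquad\qquad 1<\lambda_*\le\frac2b\,e^{b-1}\quad\text{if }b>1,
\end{equation}
and it is nondecreasing in $\beta$ and in $d$. As a function of $\lambda$, $\omega_\infty$ is continuous, and strictly decreasing on $(1,\lambda_*]$.
\end{thm}

\begin{thm}[Sharp maximum principle, $L^p$ case]\label{thm3}
Let $d\ge1$. There is $q\in[2,\infty]$ such that $\omega_p=0$ if and only if $q'\le p\le q$. If $\gamma=0$, then $q=2$. If $\gamma>0$, then $q=\infty$ for $\lambda\ge\lambda_*$ and $2<q<\infty$ for $\lambda<\lambda_*$. Moreover, for fixed $\gamma>0$ and $p\ne2$:
\begin{itemize}
\item[(i)] if $b>1$, then $\omega_p\gtrsim(\lambda-1)^{\alpha-\beta}\to\infty$ as $\lambda\downarrow1$;
\item[(ii)] if $0<\varepsilon<1$ and $\beta$ is large enough, then $\omega_p>0$ for all $1<\lambda\le e^{(1-\varepsilon)b}$.
\end{itemize}
\end{thm}

\begin{rem}
Theorem \ref{thm2} proves Hmidi's conjecture for all $d\ge1$ and $0<\gamma\le2$, under a weaker condition on $\lambda$ than in Theorem \ref{thmH}. For each $p\ne2$, the bound \eqref{expC} holds with $C=0$ for all $\lambda>1$ if and only if $a\beta\le\gamma$. By \eqref{var} below, the condition $\omega_p>0$ is open in the parameters. Hence the conjecture of \cite{DL} fails on a nonempty open set.
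\end{rem}

By \eqref{lstar} and (ii), $\log\lambda_*\sim b$ as $\beta\to\infty$, in every dimension. For $d>a$ we can be more precise, and the bound in \eqref{lstar} turns out to have the right order. Let $\Psi=\Gamma'/\Gamma$.

\begin{thm}[Size of the threshold]\label{thm4}
Fix $d>a$ and $0<\gamma\le2$. As $\beta\to\infty$,
\[
\lambda_*=(c_{d,a}+o(1))\frac{e^b}{b},\qquad
c_{d,a}=\frac{\Gamma(1+\frac a2)\Gamma(\frac d2)}{\Gamma(\frac{d-a}2)}\exp\Big(-1-\frac a2\Psi\Big(\frac d2\Big)-\frac a2\Psi(1)\Big).
\]
\end{thm}

\begin{rem}
For $p\notin\{1,2,\infty\}$ we describe $\omega_p$ only by the variational formula \eqref{var} and duality. We do not know whether $q$ is monotone in $\lambda$.
\end{rem}

From \cite{DL} we take the first identity in \eqref{logid}, and the idea of writing $\A$ as a superposition of operators that obey a maximum principle. We use different building blocks, which leave no remainder term. The threshold then comes from a single change of sign, the simplest case of the variation diminishing property \cite{K}. For \eqref{exact} we alternate diffusion with fast stirring, and use the stirring to imitate a tensor power of $S_t$. Pulsed diffusions are a standard device (see for instance \cite{HRR}), as is the approximation of rearrangements by incompressible flows \cite{BG}. The elementary versions that we need are proved below.

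Section \ref{sec2} contains the decomposition. Theorem \ref{thm1} is proved in Section \ref{sec3}, Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}.

\subsubsection*{Notations}
\begin{itemize}
\item Solutions and test functions are real-valued. The exponent conjugate to $p$ is $p'$. We write $f_\pm=\max(\pm f,0)$ and $s\sgp r=|s|^r\operatorname{sgn}s$.
\item $X\lesssim Y$ means $X\le CY$, with $C$ depending only on the quantities held fixed.
\item The Fourier transform is $\mathcal Ff(\xi)=\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\,dx$.
\item We use the classical facts that $\Psi$ is increasing on $(0,\infty)$ and that $e^{\Psi(T)}>T-\frac12$.
\end{itemize}

\section{A nonlocal decomposition without remainder}\label{sec2}

For $s\ge0$, two applications of the Gamma integral give
\begin{equation}\label{logid}
\frac1{\log^\beta(\lambda+s)}=\frac1{\Gamma(\beta)}\int_0^\infty\tau^{\beta-1}(\lambda+s)^{-\tau}d\tau=\int_0^\infty e^{-(\lambda+s)y}h(y)\frac{dy}y,
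\end{equation}
where
\[
h(y)=\frac1{\Gamma(\beta)}\int_0^\infty\frac{\tau^{\beta-1}y^\tau}{\Gamma(\tau)}\,d\tau.
\]
The function $h$ is smooth and increasing on $(0,\infty)$, and $h(0+)=0$. Since \eqref{logid} is finite for every $\lambda>1$, we have $\int_0^1h(y)\,dy/y<\infty$ and $h(y)\lesssim e^{\mu y}$ for each $\mu>1$.

Let $\E_y$ denote expectation for the probability measure on $\{\tau>0\}$ proportional to $\tau^{\beta-1}y^\tau d\tau/\Gamma(\tau)$, and set
\[
T(y)=\E_y\tau=yh'(y)/h(y).
\]
The function $T$ is increasing, because $yT'(y)$ is the variance of $\tau$. For the rest of this section let $\gamma>0$, and define
\begin{equation}\label{mdef}
H(y)=y^{-\alpha}e^{-\lambda y}h(y),\qquad m(y)=-H'(y)=\frac{H(y)}y\big(\alpha+\lambda y-T(y)\big).
\end{equation}
The function $m$ will be the weight in the decomposition. We first study its sign.

\begin{lem}[The weight]\label{lemw}
For all $y>0$, with $T=T(y)$,
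\begin{equation}\label{jensen}
\log y\ge\Psi(T)-\beta/T.
\end{equation}
The weight $m$ is positive outside a compact subset of $(0,\infty)$, and
\[
\int_0^\infty\min(1,y^\alpha)|m(y)|\,dy<\infty.
\]
If $\alpha\ge1$, and either $b\le1$ or $\lambda\ge2e^{b-1}/b$, then $m\ge0$ everywhere.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemw}]
Integrating the $\tau$-derivative of $\tau^\beta y^\tau/\Gamma(\tau)$ over $(0,\infty)$ gives
\[
\E_y[\tau\Psi(\tau)]=\beta+T\log y.
\]
Since $(\tau\Psi(\tau))''=\sum_{k\ge1}2k(\tau+k)^{-3}>0$, Jensen's inequality yields \eqref{jensen}.

By \eqref{jensen}, $T(y)\to0$ as $y\to0$. Also $y\ge(T-\frac12)e^{-\beta/T}$, so $\limsup_{y\to\infty}T(y)/y\le1<\lambda$. Hence $m>0$ near $0$ and near $\infty$. Moreover $y^\alpha|m|\lesssim h(y)/y$ near $0$, and $m$ decays exponentially at $\infty$. This gives the integrability.

Now let $\alpha\ge1$. Suppose first that $b\le1$, that is, $\beta\le\alpha$. The substitution $\tau\mapsto\tau-1$ in the integral for $yh(y)$, followed by Bernoulli's inequality, gives
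\[
y=\E_y\big[\tau(1-1/\tau)_+^\beta\big]\ge\E_y\big[\tau(1-1/\tau)_+^\alpha\big]\ge T-\alpha.
\]
Thus $m\ge0$. Suppose next that $\lambda\ge2e^{b-1}/b$. We may assume $T>\alpha$. Put $t=\alpha/T\in(0,1)$. Since $T>1$, we have $y\ge(T-\frac12)e^{-bt}\ge\frac T2e^{-bt}$. Therefore
\[
\frac{T-\alpha}y\le2(1-t)e^{bt}\le\frac2be^{b-1}\le\lambda,
\]
and again $m\ge0$.
\end{proof}

The building blocks are the symbols $g(y|\xi|^a)$, where
\[
g(z)=\int_0^zu^{\alpha-1}e^{-u}\,du.
\]

\begin{lem}[The building blocks]\label{lemb}
Let $\Pi_y=\mathcal F^{-1}\big(\Gamma(\alpha)-g(y|\xi|^a)\big)$, so that $\Pi_y(x)=y^{-d/a}\Pi_1(y^{-1/a}x)$. Then $\Pi_y$ is smooth, radial and positive, with integral $\Gamma(\alpha)$, and
\begin{gather}
g(y|\xi|^a)=\int(1-\cos x\cdot\xi)\Pi_y(x)\,dx,\label{gLK}\\
\Pi_y(x)\lesssim\min\big(y^{-d/a},\,y^\alpha|x|^{-d-\gamma}\big).\label{Pibd}
\end{gather}
Furthermore $\partial_y\Pi_y=y^{\alpha-1}k_y$, where $k_y=-\mathcal F^{-1}(|\xi|^\gamma e^{-y|\xi|^a})$, and there is $\rho=\rho(d,a,\gamma)>0$ such that
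\begin{equation}\label{cross}
k_y(x)>0\ \text{ for }y<\rho|x|^a,\qquad k_y(x)<0\ \text{ for }y>\rho|x|^a.
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemb}]
The function $f(t)=\Gamma(\alpha)-g(t^{a/2})$ vanishes at infinity. Its derivative satisfies $-f'(t)=\frac a2t^{\gamma/2-1}e^{-t^{a/2}}$, which is completely monotone because $\gamma,a\le2$. By Bernstein's theorem \cite{SSV}, $\Pi_1$ is a mixture of Gaussians. It is therefore positive and radially decreasing, with integral $\Gamma(\alpha)$, and \eqref{gLK} follows. It is smooth and bounded since $\hat\Pi_1$ decays exponentially. Averaging \eqref{gLK} over $|\xi|\le1/R$ and using $g(z)\le z^\alpha/\alpha$, we get $\int_{|x|>R}\Pi_1\lesssim R^{-\gamma}$. Radial monotonicity and scaling now give \eqref{Pibd}.

The formula for $\partial_y\Pi_y$ is immediate on the Fourier side, and $k_y(x)=y^{-\alpha-d/a}k_1(y^{-1/a}x)$. To compute $k_1$, expand the spherical mean of $e^{ix\cdot\xi}$ in powers of $|x|^2$ and integrate term by term. (For $a=1$, do this for $|x|<1$ and extend by analyticity.) Then apply the transformations of Kummer and Pfaff. With constants $c>0$, the result for $a=2$ is
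\[
-k_1(x)=c\,{}_1F_1\Big(\tfrac{d+\gamma}2;\tfrac d2;-\tfrac{|x|^2}4\Big)=c\,e^{-|x|^2/4}\,{}_1F_1\Big(-\tfrac\gamma2;\tfrac d2;\tfrac{|x|^2}4\Big),
\]
and for $a=1$ it is
\begin{align*}
-k_1(x)&=c\,{}_2F_1\Big(\tfrac{d+\gamma}2,\tfrac{d+\gamma+1}2;\tfrac d2;-|x|^2\Big)\\
&=c\,(1+|x|^2)^{-\frac{d+\gamma+1}2}\,{}_2F_1\Big(-\tfrac\gamma2,\tfrac{d+\gamma+1}2;\tfrac d2;\tfrac{|x|^2}{1+|x|^2}\Big).
\end{align*}
Since $-1\le-\gamma/2<0$, in each case the last series has constant term $1$, a negative linear coefficient, and nonpositive higher coefficients. It is thus strictly decreasing in $|x|$, so $k_1$ changes sign at most once, from negative to positive. It does change sign: otherwise $\Pi_y(x)$ would be positive and decreasing in $y$, whereas for $x\ne0$ it tends to $0$ as $y\to0$. This proves \eqref{cross}.
\end{proof}

\begin{lem}[Nonlocal decomposition]\label{lemd}
We have
\begin{equation}\label{dec}
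\sigma(\xi)=\int_0^\infty g(y|\xi|^a)\,m(y)\,dy.
\end{equation}
The representation \eqref{LK} holds with
\begin{equation}\label{Jf}
J(x)=\int_0^\infty\Pi_y(x)m(y)\,dy=\int_0^\infty e^{-\lambda y}h(y)k_y(x)\frac{dy}y,\qquad x\ne0,
\end{equation}
where both integrals converge absolutely. The kernel $J$ is continuous for $x\ne0$, and both $J_-$ and $\min(1,|x|^2)J$ are integrable. Finally,
\begin{equation}\label{comp}
\tilde\sigma(\xi):=\int(1-\cos x\cdot\xi)|J(x)|\,dx\lesssim\sigma(\xi).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemd}]
By \eqref{logid}, $\sigma(\xi)=\int_0^\infty H(y)\,\partial_y[g(y|\xi|^a)]\,dy$. Integration by parts gives \eqref{dec}. There are no boundary terms, because $y^\alpha H(y)\to0$ at $0$ and $H(y)\to0$ at $\infty$.

Define $J$ by the first integral in \eqref{Jf}. It converges absolutely and is continuous for $x\ne0$, by \eqref{Pibd} and Lemma \ref{lemw}. Then \eqref{LK} follows from \eqref{gLK} and Fubini's theorem. Another integration by parts gives the second integral in \eqref{Jf}. This converges absolutely because its integrand changes sign only once.

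The function $m_-$ is bounded, with compact support in $(0,\infty)$, and $J_-\le\int\Pi_y\,m_-\,dy$. Hence $J_-\in L^1$, and
\[
\tilde\sigma(\xi)-\sigma(\xi)\le2\int_0^\infty g(y|\xi|^a)m_-(y)\,dy\lesssim\min(1,|\xi|^\gamma)\lesssim\sigma(\xi).
\]
Averaging \eqref{comp} over $|\xi|\le1$ shows that $\min(1,|x|^2)J\in L^1$.
\end{proof}

In particular, for $u\in H^\infty$,
\begin{equation}\label{Apt}
\A u(x)=\frac12\int\big(2u(x)-u(x+z)-u(x-z)\big)J(z)\,dz.
\end{equation}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

After rescaling time we may take $\nu=1$. If $\gamma=0$, then \eqref{logid} and the positivity of the Poisson and heat kernels show that $\A$ is convolution with a nonnegative function of integral $\log^{-\beta}\lambda$.

\begin{proof}[Proof of the upper bounds and of \eqref{ominf}]
Let $\Omega$ be the right side of \eqref{ominf}. If $u\in H^\infty$ and $u(x_0)=\|u\|_\infty$, then
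\[
\A u(x_0)\ge-\Omega\|u\|_\infty,
\]
by \eqref{Apt} or by the preceding observation. Let $C>\Omega$ and $\theta_0\neq0$. The function $e^{-Cs}|\theta(s,x)|$ attains its maximum over $[0,t]\times\R^d$. At a maximum point with $s>0$ we would have $\nabla\theta=0$, and hence $\partial_s(e^{-Cs}|\theta|)<0$, which is impossible. Letting $C\downarrow\Omega$, we get $\|\theta(t)\|_\infty\le e^{\Omega t}\|\theta_0\|_\infty$ for every $v$.

With $v=0$, this shows that $S_t$ is convolution with a finite even measure. Its total variation equals both $\|S_t\|_{1\to1}$ and $\|S_t\|_{\infty\to\infty}$, and is at most $e^{\Omega t}$. Also $\|S_t\|_{2\to2}=1$. By duality and interpolation,
\[
0=\omega_2\le\omega_p=\omega_{p'}\le\omega_\infty\le\Omega.
\]

Conversely, let $u\in C_c^\infty$ with $u(0)=\|u\|_\infty=1$. Since $S_tu(0)=1-t\A u(0)+o(t)$, we have $\omega_\infty\ge-\A u(0)$. Let $\chi_R$ be a smooth cutoff with values in $[0,1]$, equal to $1$ on $|x|\le R$ and to $0$ on $|x|\ge2R$.

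If $\gamma>0$, take $u=\chi_R-2\phi$, where $0\le\phi\le1$ is smooth with compact support in $\{x\ne0:J(x)<0\}$. As $R\to\infty$,
\[
-\A u(0)=\int(u-1)J\longrightarrow2\int\phi J_-,
\]
and the limit can be made arbitrarily close to $\Omega$. If $\gamma=0$, take $u=2\chi_{1/R}-\chi_R$ and let $R\to\infty$. This proves \eqref{ominf}.

For $2\le p<\infty$ and $\nabla\cdot v=0$ we have
\[
\frac1p\frac d{dt}\|\theta\|_p^p=-\int(\A\theta)\,\theta\sgp{p-1}\,dx.
\]
Apply this with $v=0$, first at $t=0$ and then together with Gronwall's inequality. We obtain the formula of Lumer and Phillips \cite{LP},
\begin{equation}\label{var}
\omega_p=\sup\Big\{-\int(\A u)\,u\sgp{p-1}\,dx:\ u\in H^\infty,\ \|u\|_p=1\Big\},\qquad2\le p<\infty.
\end{equation}
Gronwall's inequality now gives \eqref{expC} with $C=\omega_p$ for every divergence-free $v$.

For such $v$, the adjoint of the solution operator at time $t$ is the solution operator for the drift $-v(t-s,x)$. Therefore the left side of \eqref{exact} is the same for $p$ and $p'$. This gives the upper bound for $1\le p<2$.
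\end{proof}

The function $f(t)=\log\|S_t\|_{p\to p}$ is subadditive, and $0\le f(t)\le\Omega t$. Dividing $s$ by $t$ with remainder gives $f(s)/s\le f(t)/t+\Omega t/s$. Hence $f(t)/t\to\omega_p$ as $t\to0$, and
\begin{equation}\label{fek}
\lim_{n\to\infty}\|S_{t/n}\|_{p\to p}^n=e^{\omega_pt}.
\end{equation}
Fix $t$ and $n$. Write $S=S_{t/n}$ and $N=\|S\|_{p\to p}$, and let $\mathcal N$ be the supremum in \eqref{exact}. By \eqref{fek}, it suffices to prove that $\mathcal N\ge N^n$.

Let $w(s,x)\in C_b^\infty$ be a vector field that vanishes for $s$ outside $(0,1)$. We require $\nabla\cdot w=0$ when $d\ge2$. If $\Phi$ is the time-one flow map of $w$, we call $f\mapsto f\circ\Phi^{-1}$ a \emph{stirring}.

\begin{lem}[Fast stirring]\label{lems}
If $R_1,\dots,R_n$ are finite products of stirrings, then
\begin{equation}\label{pulse}
\|SR_n\cdots SR_1f\|_p\le\mathcal N\|f\|_p,\qquad f\in C_c^\infty.
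\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lems}]
Use the drift $\varepsilon^{-1}w(s/\varepsilon,x)$ on a time interval of length $\varepsilon$. In rescaled time the equation becomes $\partial_s\theta+w\cdot\nabla\theta+\varepsilon\A\theta=0$, $0\le s\le1$. Its solution operator is bounded on $L^2$, uniformly in $\varepsilon$. If $\bar\theta$ solves the pure transport equation with the same datum in $H^\infty$, then
\[
\frac d{ds}\|\theta-\bar\theta\|_2\le\frac12\|\nabla\cdot w\|_\infty\|\theta-\bar\theta\|_2+\varepsilon\|\A\bar\theta\|_2.
\]
So the solution operator converges strongly in $L^2$ to the stirring as $\varepsilon\to0$.

Divide $[0,t]$ into $n$ equal intervals. At the start of the $k$th interval place the pulses that make up $R_k$, and set $v=0$ on the rest of it. The solutions with datum $f$ converge at time $t$, in $L^2$, to $SR_n\cdots SR_1f$. Passing to an almost everywhere convergent subsequence and using Fatou's lemma gives \eqref{pulse}.
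\end{proof}

\begin{proof}[Proof of \eqref{exact} for $d\ge2$]
By duality we may assume $p<\infty$. Then \eqref{pulse} extends to all $f\in L^p$.

\emph{Step 1: moving cubes.} Fix a grid of cubes of side $\eta$, and write $x=(x_1,x')$. Consider the shears
\[
x\mapsto(x_1+\phi(x'),x'),\qquad x\mapsto(x_1,x'+\chi(x_1)).
\]
For smooth compactly supported $\phi$ and $\chi$ they define stirrings. By strong approximation in $L^p$, \eqref{pulse} remains true for profiles that are compactly supported, constant on grid cells, and lattice-valued. Such shears permute the grid cubes by translations.

Given distinct cubes $Q_1,\dots,Q_M$, a shear of the first kind makes their first coordinates distinct. A shear of the second kind then brings the remaining coordinates of $Q_j$ to $(j\eta,0,\dots,0)$. A further shear of the first kind makes all first coordinates zero. Thus every $M$-tuple of distinct grid cubes can be carried to one standard $M$-tuple, and hence to any other, by a product of shears allowed in \eqref{pulse}.

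\emph{Step 2: a tensor power.} Let $0<\varepsilon<N/2$. On a sufficiently fine grid, choose finite sums $u=\sum_{i\in I}u_i1_{Q_i}$ and $w=\sum_{i\in I}w_i1_{Q_i}$ with
\[
\|u\|_p=1,\qquad\|Su\|_p>N-\varepsilon,\qquad\|Su-w\|_p<\varepsilon.
\]
For $0\le k\le n$, say that $f$ has \emph{type $k$} if it takes the values
\[
w_{i_1}\cdots w_{i_k}\,u_{i_{k+1}}\cdots u_{i_n},\qquad(i_1,\dots,i_n)\in I^n,
\]
on $|I|^n$ distinct grid cubes and vanishes elsewhere. Such an $f$ has norm $\kappa\|w\|_p^k$, where $\kappa=\eta^{-d(n-1)/p}$.

Start with any $f_0$ of type $0$, and suppose that $f_{k-1}$ of type $k-1$ has been constructed. Group its cubes according to the multi-index $j\in I^{n-1}$ obtained by deleting $i_k$. Let $c_j$ be the product of the other $n-1$ factors. By Step 1 there is $R_k$ with
\[
R_kf_{k-1}=\sum_jc_j\,u(\cdot-x_j),
\]
where the lattice points $x_j$ are as far apart as we wish. Then $f_k=\sum_jc_j\,w(\cdot-x_j)$ has type $k$. As the mutual distances of the $x_j$ tend to infinity,
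\[
\|SR_kf_{k-1}-f_k\|_p\longrightarrow\Big(\sum_j|c_j|^p\Big)^{1/p}\|Su-w\|_p=\kappa\|w\|_p^{k-1}\|Su-w\|_p.
\]
We may therefore arrange that this error is at most $\varepsilon\kappa(N+\varepsilon)^{k-1}$. Each $SR_k$ has norm $N$, so telescoping gives
\[
\|SR_n\cdots SR_1f_0-f_n\|_p\le n\varepsilon\kappa(N+\varepsilon)^{n-1}.
\]
Since $\|f_0\|_p=\kappa$, it follows from \eqref{pulse} that
\[
\mathcal N\ge(N-2\varepsilon)^n-n\varepsilon(N+\varepsilon)^{n-1}.
\]
Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of \eqref{exact} for $d=1$, $p=\infty$]
Every increasing diffeomorphism $\Phi$ of $\R$ that equals the identity outside a compact set defines a stirring, by linear interpolation with the identity. The adjoint $R^*f=(f\circ\Phi)\Phi'$ is an isometry of $L^1$. By \eqref{pulse},
\[
\|R_1^*S\cdots R_n^*S\|_{1\to1}\le\mathcal N.
\]
We claim that $\sup_R\|SR^*f\|_1=N\|f\|_1$ for every $f\in L^1$. Choosing $R_n,\dots,R_2$ in turn then gives $\mathcal N\ge N^n$.

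By density we may assume that $f=\sum_jc_j|I_j|^{-1}1_{I_j}$, with finitely many disjoint closed intervals $I_1<I_2<\cdots$. Let $u_\eta=\eta^{-1}1_{[0,\eta]}$. Choose $\Phi$ so that it maps $[jD,jD+\eta]$ affinely onto $I_j$. Then $R^*f=\sum_jc_ju_\eta(\cdot-jD)$, and $\|SR^*f\|_1\to\|Su_\eta\|_1\|f\|_1$ as $D\to\infty$. Finally $\|Su_\eta\|_1\to N$ as $\eta\to0$, by lower semicontinuity of the total variation. This proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm2} and Theorem \ref{thm3}}\label{sec4}

The counterexamples come from the next lemma. It exploits the fact that averaging does not commute with taking powers.

\begin{lem}\label{lemo}
Let $2<p<\infty$. Let $\A_0$ be a multiplier whose symbol $\sigma_0$ is radial, continuous, positive for $\xi\ne0$, and tends to $0$ at infinity. Then there is $u\in C_c^\infty$ with $\int(\A_0u)u\sgp{p-1}dx<0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lemo}]
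For the unit ball $B$ we have $\int(\A_01_B)1_B>0$. Hence a smooth approximation $0\le\phi\le1$ of $1_B$, with compact support, satisfies $\int(\A_0\phi)\phi^{p-1}>0$. Choose a smooth $1$-periodic function $f$ with
\[
\mu_1=\int_0^1f>0,\qquad\mu_2=\int_0^1f\sgp{p-1}<0.
\]
For instance, mollify a function that takes the values $1$ and $-2$ on sets whose measures have ratio strictly between $2$ and $2^{p-1}$.

Put $u_n(x)=\phi(x)f(nx_1)$. Then $u_n\rightharpoonup\mu_1\phi$ and $u_n\sgp{p-1}\rightharpoonup\mu_2\phi^{p-1}$ weakly in $L^2$. Since $\sigma_0$ vanishes at infinity, $\A_0$ is compact on the $L^2$ functions supported in a fixed ball. Therefore
\[
\int(\A_0u_n)u_n\sgp{p-1}\longrightarrow\mu_1\mu_2\int(\A_0\phi)\phi^{p-1}<0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}, (i) and (ii)]
Since $\omega_p=\omega_{p'}\le\omega_\infty$, we may assume $2<p<\infty$. Replacing $\sigma(\xi)$ by $c\,\sigma(r\xi)$, with $c,r>0$, multiplies $\omega_p$ by $c$. Suppose that, along a sequence of parameters, the symbols $c_n\sigma_n(r_n\xi)$ are uniformly $O(|\xi|^\gamma)$ and converge pointwise to some $\sigma_0$ as in Lemma \ref{lemo}. Testing \eqref{var} with the function from that lemma, and using dominated convergence, we get $\liminf c_n\omega_p^{(n)}>0$.

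For (i), put $\delta=\lambda-1$. As $\delta\to0$,
\[
\delta^{\beta-\alpha}\sigma(\delta^{1/a}\xi)=|\xi|^\gamma\Big(\frac\delta{\log(1+\delta+\delta|\xi|^a)}\Big)^\beta\longrightarrow\frac{|\xi|^\gamma}{(1+|\xi|^a)^\beta}.
\]
The limit vanishes at infinity because $a\beta>\gamma$. This proves (i).

If (ii) fails, there are $\beta_n\to\infty$ and $\lambda_n$ with $\omega_p^{(n)}=0$ and $\kappa_n:=\beta_n/\log\lambda_n\ge\alpha/(1-\varepsilon)$. Passing to a subsequence, we may assume $\kappa_n\to\kappa\in(\alpha,\infty]$. With $r_n^a=\lambda_n/\kappa_n$, the symbol $\sigma_n(r_n\xi)$ is a positive multiple of
\[
|\xi|^\gamma\Big(1+\frac{\kappa_n}{\beta_n}\log\Big(1+\frac{|\xi|^a}{\kappa_n}\Big)\Big)^{-\beta_n}.
\]
This converges to $|\xi|^\gamma(1+|\xi|^a/\kappa)^{-\kappa}$, or to $|\xi|^\gamma e^{-|\xi|^a}$ if $\kappa=\infty$. Both limits vanish at infinity, which is a contradiction.
\end{proof}

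\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{ominf}, $\omega_\infty=0$ if and only if $J\ge0$. Assume that $b\le1$ or $\lambda\ge2e^{b-1}/b$. If $\alpha\ge1$, then $J\ge0$ by Lemma \ref{lemw} and \eqref{Jf}. If $\alpha<1$, write
\[
\sigma=\sigma_1^\alpha,\qquad\sigma_1(\xi)=|\xi|^a\log^{-b}(\lambda+|\xi|^a).
\]
The symbol $\sigma_1$ belongs to our family, with $\alpha=1$ and the same $b$. So the multipliers $e^{-s\sigma_1}$ are contractions of $L^\infty$. By Bochner's subordination formula \cite{SSV}, $e^{-t\sigma}$ is an average of them over $s$ with respect to a probability measure. Hence $\omega_\infty=0$ in this case too.

We turn to the dependence on $\lambda$, writing $J=J_\lambda$. Fix $x\ne0$ and put $y_0=\rho|x|^a$. By \eqref{Jf},
\[
e^{\lambda y_0}J_\lambda(x)=\int_0^\infty e^{\lambda(y_0-y)}h(y)k_y(x)\frac{dy}y.
\]
By \eqref{cross}, $k_y(x)$ has the sign of $y_0-y$, so the integrand increases with $\lambda$. Consequently
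\begin{equation}\label{mono}
(J_{\lambda'})_-(x)\le e^{-(\lambda'-\lambda)\rho|x|^a}(J_\lambda)_-(x),\qquad1<\lambda<\lambda'.
\end{equation}
Also $J_\lambda(x)$ is continuous in $\lambda$. By \eqref{mono} and dominated convergence, $\omega_\infty=2\|(J_\lambda)_-\|_1$ is continuous and nonincreasing in $\lambda$, and strictly decreasing as long as it is positive. Thus
\[
\lambda_*=\inf\{\lambda>1:\omega_\infty=0\}
\]
is the required threshold. The upper bounds in \eqref{lstar} were proved above, and $\lambda_*>1$ for $b>1$ by Theorem \ref{thm3}(i).

For $\beta'>\beta$, the ratio $r(y)=h_{\beta'}(y)/h_\beta(y)$ is a positive multiple of $\E_y\tau^{\beta'-\beta}$. It is increasing, because $y\partial_y\E_y\tau^{\beta'-\beta}$ is the covariance of two increasing functions of $\tau$. By \eqref{Jf} and \eqref{cross}, at fixed $\lambda$ we get $J_{\beta'}(x)\le r(y_0)J_\beta(x)$. So $\lambda_*$ is nondecreasing in $\beta$.

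Finally, the kernel of $S_t$ has integral $1$, so $\omega_\infty=0$ if and only if all the functions $e^{-t\sigma}$ are positive definite. This property passes to subspaces of $\R^d$. So $\lambda_*$ is nondecreasing in $d$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm3}]
Let $q=\sup\{p\ge2:\omega_p=0\}$. By duality and interpolation, $\omega_p=0$ for $q'<p<q$. Letting $p\to q$ in $\|S_tu\|_p\le\|u\|_p$, for $u\in C_c^\infty$, shows that $\omega_q=0$, also when $q=\infty$. So the zero set of $\omega_p$ is $[q',q]$, and $q=\infty$ exactly when $\omega_\infty=0$. If $\gamma=0$, Lemma \ref{lemo} applies to $\A$ itself and gives $q=2$.

It remains to show that $q>2$ when $\gamma>0$. We use a comparison of Stroock--Varopoulos type. For $p>2$ and real $s,t$,
\[
(s-t)\big(s\sgp{p-1}-t\sgp{p-1}\big)=\big(s\sgp{p/2}-t\sgp{p/2}\big)^2-st\big(|s|^{p/2-1}-|t|^{p/2-1}\big)^2.
\]
The modulus of the last term is at most $(1-2/p)^2(s\sgp{p/2}-t\sgp{p/2})^2$. Indeed, by homogeneity we may take $|s|=e^z$ and $|t|=e^{-z}$ with $z\ge0$, and then $\sinh((\frac p2-1)z)\le(1-\frac2p)\sinh(\frac p2z)$ by convexity.

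For $u\in H^\infty$ let $w=u\sgp{p/2}\in H^1$. By \eqref{LK} and Plancherel's theorem,
\begin{align*}
\int(\A u)u\sgp{p-1}
&=\frac12\iint\big(u(x)-u(x')\big)\big(u\sgp{p-1}(x)-u\sgp{p-1}(x')\big)J(x-x')\,dx\,dx'\\
&\ge(2\pi)^{-d}\int\Big(\sigma(\xi)-\big(1-\tfrac2p\big)^2\tilde\sigma(\xi)\Big)|\hat w(\xi)|^2\,d\xi.
\end{align*}
By \eqref{comp}, this is nonnegative for $p$ close to $2$. Then \eqref{var} gives $\omega_p=0$.
\end{proof}

\section{Proof of Theorem \ref{thm4}}\label{sec5}

Fix $\mu>0$, set $\lambda=\mu e^b/b$, and let $b\to\infty$ with $\beta=\alpha b$. We show that for large $b$ the kernel $J$ takes negative values if $\mu<c_{d,a}$, and is nonnegative if $\mu>c_{d,a}$. By Theorem \ref{thm2}, this is enough.

\emph{Step 1: rescaling.} Let $\E$ denote expectation for the Gamma density $b^\beta\tau^{\beta-1}e^{-b\tau}/\Gamma(\beta)$, which has mean $\alpha$ and variance $\alpha/b$. With $y=e^{-b}u$, the function $H(y)$ is a constant multiple of
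\[
H_b(u)=e^{-\mu u/b}\,\E\big[u^{\tau-\alpha}/\Gamma(\tau)\big].
\]
Set $M_b(u)=-buH_b'(u)$ and $T=T(e^{-b}u)$. By \eqref{mdef} and the integration by parts formula $b\,\E[(\tau-\alpha)f(\tau)]=\E[\tau f'(\tau)]$,
\begin{align}
M_b(u)&=H_b(u)\big(\mu u-b(T-\alpha)\big)\label{Mb1}\\
&=e^{-\mu u/b}\,\E\Big[\frac{u^{\tau-\alpha}}{\Gamma(\tau)}\big(\mu u-\tau\log u+\tau\Psi(\tau)\big)\Big].\label{Mb2}
\end{align}
For $u$ in a compact subset of $(0,\infty)$, the integrands are bounded and equicontinuous in $\tau$, and $\tau\to\alpha$ in probability. Hence, locally uniformly,
\[
H_b\to\frac1{\Gamma(\alpha)},\qquad M_b(u)\to M(u):=\frac{\mu u-\alpha\log u+\alpha\Psi(\alpha)}{\Gamma(\alpha)}.
\]
By \eqref{Jf}, $J(e^{-b/a}x)$ is a positive multiple of
\[
I_b(x)=\int_0^\infty\Pi_u(x)M_b(u)\frac{du}u.
\]

\emph{Step 2: the sign of $M_b$.} We claim that there are $0<u_0<u_1$ such that $M_b>0$ outside $[u_0,u_1]$ for all large $b$. By \eqref{Mb1} we need only consider $T>\alpha$. The inequality \eqref{jensen} reads
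\[
\log u\ge\Psi(T)+b(T-\alpha)/T.
\]
Thus $u\ge u_0:=e^{\Psi(\alpha)}$. If $T\le2\alpha$, then $b(T-\alpha)\le2\alpha\log(u/u_0)$, which is less than $\mu u$ for $u$ beyond some fixed $u_1$. If $T>2\alpha$, then $u\ge e^{\Psi(T)+b/2}\gtrsim Te^{b/2}$, so $bT<\mu u$ for large $b$. The claim follows. In particular $M\ge0$ outside $[u_0,u_1]$.

\emph{Step 3: the limit kernel.} Fix $x\ne0$. On $[u_1,\infty)$ the function $H_b$ decreases and $T$ increases. Also $b(T-\alpha)$ stays bounded at $u=u_1$, by \eqref{Mb1} and Step 1. So $0<M_b(u)\lesssim u$ there, and by \eqref{Pibd} the integrand of $I_b$ is $O(u^{-d/a})$. This is integrable because $d>a$. For $u\le1$ and $\beta\ge3$, \eqref{Mb2} and \eqref{Pibd} give
\begin{align*}
\Pi_u(x)|M_b(u)|&\lesssim(1+|\log u|)\,\E u^\tau\\
&=(1+|\log u|)\Big(1+\frac{\alpha|\log u|}\beta\Big)^{-\beta}\lesssim(1+|\log u|)^{-2}.
\end{align*}
By dominated convergence,
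\[
I_b(x)\to I(x):=\int_0^\infty\Pi_u(x)M(u)\frac{du}u.
\]

Let $\M(z)=\int_0^\infty u^{z-1}\Pi_u(e_1)\,du$. By \eqref{Pibd} it is analytic for $-\alpha<\operatorname{Re}z<d/a$. For $0<z<d/a$, the function $\int_0^\infty u^{z-1}\Pi_u(x)\,du=\M(z)|x|^{az-d}$ has Fourier transform $z^{-1}\Gamma(\alpha+z)|\xi|^{-az}$. The formula for the Riesz kernel \cite[Chapter V]{S} gives
\[
\M(z)=\frac a{2\pi^{d/2}}\,\frac{\Gamma(\alpha+z)\,\Gamma(\frac{d-az}2)}{2^{az}\,\Gamma(1+\frac{az}2)},
\]
and this extends to the whole strip. With $r=|x|^a$, scaling yields
\[
\Gamma(\alpha)|x|^dI(x)=\mu r\M(1)-\alpha\M(0)\big(\log r-\Psi(\alpha)\big)-\alpha\M'(0).
\]
The minimum of the right side over $r>0$ is $\alpha\M(0)\log(\mu/c)$, where
\[
c=\frac{\alpha\M(0)}{\M(1)}\exp\Big(\frac{\M'(0)}{\M(0)}-\Psi(\alpha)-1\Big)=c_{d,a}.
\]
If $\mu<c_{d,a}$, then $I(x)<0$ for some $x\neq0$, and so $I_b(x)<0$ for large $b$.

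\emph{Step 4: uniform positivity.} Let $\mu>c_{d,a}$, so that $I(x)>0$ for all $x\ne0$. Choose $K>u_1$ with
\[
\int_{u_1}^KM\,\frac{du}u>\int_{u_0}^{u_1}|M|\,\frac{du}u.
\]
The same inequality holds for $M_b$ when $b$ is large. If $\rho|x|^a\ge K$, then $\Pi_u(x)$ increases on $0<u\le K$, by \eqref{cross}. Together with Step 2 this gives
\[
I_b(x)\ge\Pi_{u_1}(x)\Big(\int_{u_1}^KM_b\,\frac{du}u-\int_{u_0}^{u_1}|M_b|\,\frac{du}u\Big)>0.
\]

On the closed ball $\rho|x|^a\le K$, consider the continuous functions $\int_{1/n}^n\Pi_u(x)M(u)\,du/u$. Once $[u_0,u_1]\subset[1/n,n]$, they increase with $n$. Their limit is $I(x)>0$ for $x\ne0$, and $+\infty$ for $x=0$. By compactness, one of them is positive on the whole ball. By locally uniform convergence, the same is true with $M_b$ in place of $M$ for large $b$. The omitted part of $I_b$ is nonnegative by Step 2. Hence $I_b(x)>0$ for all $x\ne0$ when $b$ is large, and Theorem \ref{thm4} is proved.\qed

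\begin{thebibliography}{99}

\bibitem{BG} Y. Brenier and W. Gangbo, \emph{$L^p$ approximation of maps by diffeomorphisms}, Calc. Var. Partial Differential Equations \textbf{16} (2003), 147--164.

\bibitem{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. \textbf{249} (2004), 511--528.

\bibitem{DKSV} M. Dabkowski, A. Kiselev, L. Silvestre and V. Vicol, \emph{Global well-posedness of slightly supercritical active scalar equations}, Anal. PDE \textbf{7} (2014), 43--72.

\bibitem{DL} H. Dong and D. Li, \emph{On a generalized maximum principle for a transport-diffusion model with $\log$-modulated fractional dissipation}, arXiv:1209.3701.

\bibitem{HRR} E. Hess-Childs, R. Raqu\'epas and K. Rowan, \emph{Divergence-free drifts decrease concentration}, arXiv:2503.16723.

\bibitem{H} T. Hmidi, \emph{On a maximum principle and its application to the logarithmically critical Boussinesq system}, Anal. PDE \textbf{4} (2011), 247--284.

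\bibitem{K} S. Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.

\bibitem{LP} G. Lumer and R. S. Phillips, \emph{Dissipative operators in a Banach space}, Pacific J. Math. \textbf{11} (1961), 679--698.

\bibitem{MX} C. Miao and L. Xue, \emph{On the regularity issues of a class of drift-diffusion equations with nonlocal diffusion}, arXiv:1507.04806.

\bibitem{SSV} R. L. Schilling, R. Song and Z. Vondra\v cek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

\bibitem{S} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\end{thebibliography}
\end{document}
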